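# Regular variation without a radial hypothesis: rigidity of the spectral tail process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak and Segers characterised joint regular variation of a stationary time series by two requirements: the marginal tail is regularly varying, and the self-normalised series converges given a large value at time zero. We determine exactly when the second requirement implies the first. For two-sided limits the criterion is explicit, and every non-lattice spectral tail process satisfies it. For forward limits it is a Liouville property of a family of random walk kernels, which we make explicit for finitely many kernels and for bounded jumps. We also find all observation windows on which the radial hypothesis can be dropped in the non-lattice case.

## 1. Known results

Let $X=(X_t)_{t\in\mathbb Z}$ be stationary in $\mathbb R^d$. Put $R_t=\|X_t\|$ and $\bar F(x)=P(R_0>x)$, and assume $\bar F(x)>0$ for all $x$. Write $\mathbb N=\{0,1,\dots\}$, and write $RV_{-\alpha}$ for the functions regularly varying at infinity with index $-\alpha$. The series is *jointly regularly varying* if all its finite-dimensional laws are regularly varying with some index $\alpha\in(0,\infty)$.

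The main theorem of Basrak and Segers [2, Theorem 2.1] says that this holds if and only if $(X_t/x)_{t\in S}$, given $R_0>x$, converges in law to a process $Y$ with $\|Y_0\|$ Pareto$(\alpha)$. Here $S$ may be $\mathbb Z$ or $\mathbb N$.

This condition has a radial part and an angular part. For $0\in S\subset\mathbb Z$, say that $X$ has the *angular limit* $\Theta$ on $S$ if, in $(\mathbb R^d)^S$,
$$
\mathcal L\big((X_t/R_0)_{t\in S}\mid R_0>x\big)\Rightarrow\mathcal L\big((\Theta_t)_{t\in S}\big),\qquad x\to\infty .
$$

**Theorem BS** ([2], Theorem 2.1 and its spectral form). *Let $S=\mathbb Z$ or $S=\mathbb N$, and let $\alpha>0$. Then $X$ is jointly regularly varying with index $\alpha$ if and only if $\bar F\in RV_{-\alpha}$ and $X$ has an angular limit on $S$.*

In that case $\Theta$ is called the spectral process. Its time-change formula [2] gives
$$
E\,\varphi(1/\|\Theta_{-t}\|)=E\big[\varphi(\|\Theta_t\|)\,\|\Theta_t\|^\alpha\big] \tag{1}
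$$
for Borel $\varphi\ge0$ on $[0,\infty]$ vanishing at $0$ and $\infty$.

The theorem has been extended to star-shaped metric spaces by Segers, Zhao and Meinguet [16], to random fields by Wu and Samorodnitsky [19] and Basrak and Planinić [1], and to continuous time by Soulier [18] and Bladt, Hashorva and Shevchenko [4]. There are also non-stationary [6, 15] and multiradial [8] versions. Janssen [10] and Dombry, Hashorva and Soulier [6] showed that the time-change formula characterises spectral processes.

To my knowledge, all these convergence criteria keep a radial hypothesis. They assume either regular variation of an exceedance probability or convergence after division by the threshold. Kesten [13] and Goldie [7] derive power tails, but from a model equation and moment conditions. We remove the radial hypothesis with no model, moment or mixing assumption.

## 2. New results

Call an angular limit law on $S$ **rigid** if every stationary series with that angular limit on $S$ is jointly regularly varying. The rigid laws are exactly those for which the radial hypothesis in Theorem BS can be deleted.

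### Two-sided limits

The first result needs only one-dimensional limits, and a single pair of opposite lags can suffice.

**Theorem 1.** *Let $D=-D\subset\mathbb Z$. Suppose that for each $t\in D$,*
$$\mathcal L(R_t/R_0\mid R_0>x)\Rightarrow\mathcal L(A_t)\quad\text{in }[0,\infty],$$
*and that $P(1<A_j<\infty)>0$ for some $j\in D$. Let $\Lambda$ be the closed multiplicative subgroup of $(0,\infty)$ generated by the sets $\operatorname{supp}\mathcal L(A_t)\cap(0,\infty)$, $t\in D$.*

*(a) The equation*
$$E[A_j^\alpha;\,1<A_j<\infty]=P(0<A_{-j}<1) \tag{2}$$
*has exactly one real solution $\alpha$, and $\alpha\ge0$.*

*(b) If $\Lambda=(0,\infty)$, then $\bar F\in RV_{-\alpha}$.*

*(c) Otherwise $\Lambda=\lambda^{\mathbb Z}$ with $\lambda>1$, and $\bar F$ is within constant factors of a function in $RV_{-\alpha}$. If, in addition, $\bar F(cx)/\bar F(x)$ converges for one $c$ with $\log c/\log\lambda$ irrational, then $\bar F\in RV_{-\alpha}$.*

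**Theorem 2.** *An angular limit $\Theta$ on $\mathbb Z$ is rigid if and only if both of the following hold.*

- **(U)** *For some $j\in\mathbb Z$, $\;0<P(\|\Theta_j\|>1)<P(0<\|\Theta_{-j}\|<1)$.*
- **(N)** *There is no $\lambda>1$ such that almost surely $\|\Theta_t\|\in\lambda^{\mathbb Z}\cup\{0\}$ for all $t$.*

*The spectral process of a jointly regularly varying series is rigid if and only if* (N) *holds.*

Condition (U) does not follow from (N) in general. A centred Gaussian series with correlations $\rho(t)$ has angular limit $\Theta_t=\rho(t)\Theta_0$, which can satisfy (N).

The proof of Theorem 1 uses only stationarity of $(R_t)$. It therefore applies unchanged to random fields, to continuous time, and to a modulus on a star-shaped space. For a time-reversible series, convergence at lag $t$ already gives convergence at lag $-t$.

### Forward limits

Let $Q$ be a probability law on $W=\{w\in(\mathbb R^d)^{\mathbb N}:\|w_0\|=1\}$. Put $\tau(w)=\inf\{t\ge1:w_t\ne0\}$. On $\{\tau<\infty\}$ define
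$$a(w)=\|w_\tau\|,\qquad \sigma w=(w_{\tau+t}/a(w))_{t\ge0}.$$
Call $\alpha>0$ **admissible** for $Q$ if
$$\int_{\tau<\infty}a(w)^\alpha\,1_B(\sigma w)\,Q(dw)\le Q(B)\qquad\text{for all Borel }B\subset W.$$
This is a path version of the one-step condition of Janssen and Segers [11].

For admissible $\alpha$, disintegration gives sub-probability measures $K_w$ on $\mathbb R$ such that, for Borel $f\ge0$,
$$
\int_{\tau<\infty}a(w)^\alpha f(\sigma w,-\log a(w))\,Q(dw)=\iint f(w,v)\,K_w(dv)\,Q(dw). \tag{3}
$$
For a spectral process, $K_w$ is the conditional law of the log-norm of the last nonzero value before time $0$, given the forward path $w$.

Write $K_wh(s)=\int h(s+v)K_w(dv)$. A continuous $h:\mathbb R\to[0,\infty)$ is **excessive** if, for $Q$-almost every $w$, $K_wh\le h$ everywhere. The family $K$ is **Liouville** if every bounded excessive function is constant. All excessive functions are then constant, because $\min(h,c)$ is excessive whenever $h$ is.

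**Theorem 3.** *(a) $Q$ is the forward spectral law of a jointly regularly varying series of index $\alpha$ if and only if $\alpha$ is admissible. In particular, a forward limit with no admissible index is not rigid.*

*(b) Let $\alpha$ be admissible. If $K$ is Liouville, every stationary series with forward limit $Q$ is jointly regularly varying with index $\alpha$.*

*(c) Let $\alpha$ be admissible. If $K$ is not Liouville, there is a stationary $\beta$-mixing series with forward limit $Q$ for which $\bar F(x)\asymp x^{-\alpha}$ but $\bar F$ is not regularly varying.*

To make the criterion explicit, put
$$k(w)=1-K_w(\mathbb R),\qquad b(w)=\int v\,K_w(dv),\qquad W_1=\{w:k(w)=0,\ K_w\ne\delta_0\}.$$
By (3), $\int e^{\alpha v}K_w(dv)<\infty$ almost everywhere, so $b(w)\in[-\infty,\infty)$. Consider two conditions.

- **(D)** Both $W_1\cap\{b\ge0\}$ and $W_1\cap\{b\le0\}$ have positive $Q$-measure, and there is no $p>0$ with $K_w(p\mathbb Z)=1$ for almost every $w\in W_1$.
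- **(P)** There are $u\ne0$ and $C<\infty$ with $\big|1-\int e^{iuv}K_w(dv)\big|\le C\,k(w)$ for almost every $w$.

**Theorem 4.** *Let $\alpha$ be admissible.*

*(a) If* (D) *holds, then $Q$ is rigid.*

*(b) If $w\mapsto K_w$ takes finitely many values, then $Q$ is rigid if and only if* (D) *holds.*

*(c) If $\log a$ is essentially bounded on $\{\tau<\infty\}$, then $Q$ is rigid if and only if $\alpha$ is the only admissible index and* (P) *fails.*

Outside cases (b) and (c), Theorem 3 still gives an exact criterion, but we do not reduce it to an explicit one.

**Example A (product tail chains).** Let $\Theta_0=1$ and $\Theta_t=B_1\cdots B_t$, where the $B_i$ are i.i.d., positive and non-degenerate, with $EB_1^\alpha\le1$. There is a single kernel, $K=E[B_1^\alpha;-\log B_1\in\cdot\,]$. If its mass is one, its mean $-E[B_1^\alpha\log B_1]$ is negative by Jensen's inequality. So this forward law is never rigid.

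**Example B (moving averages).** A moving average with coefficients $c_0,\dots,c_n>0$ and positive regularly varying i.i.d. noise has forward spectral paths $w^j=(c_{j+t}/c_j)_{t\ge0}$, with weights proportional to $c_j^\alpha$ [2]. Here $c_i=0$ for $i>n$. Then $K_{w^0}=0$ and $K_{w^j}=\delta_{\log(c_{j-1}/c_j)}$ for $j\ge1$. Theorems 2 and 4 give:

| Coefficients | Rigid on $\mathbb Z$ | Rigid on $\mathbb N$ |
|---|---|---|
| $(1,3,2)$ | yes | yes |
| $(1,2,3)$ or $(3,2,1)$ | yes | no |
| $(1,2,1)$ | no | no |

### Optimal windows

Call a nonnegative variable *non-lattice* if there is no $\lambda>1$ such that it lies almost surely in $\lambda^{\mathbb Z}\cup\{0\}$.

**Theorem 5.** *For $0\in S\subset\mathbb Z$, the following are equivalent.*

*(i) Whenever $\Theta$ is the spectral process of a jointly regularly varying series and $\|\Theta_t\|$ is non-lattice for all $t\ne0$, the law of $(\Theta_t)_{t\in S}$ is rigid.*

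*(ii) $S$ properly contains $\mathbb N$ or $-\mathbb N$.*

**Sources of the methods.** Passing to subsequential limits of $\bar F(x\,\cdot)/\bar F(x)$ is standard in Mercerian theorems such as that of Drasin and Shea [3, Chapter 5]. The subgroup argument resembles the characterisation theorem in [3, §1.4]. Log-periodic counterexamples occur in related inverse problems [9]. For i.i.d. samples, Smid and Stam [17] deduced regular variation from convergence of ratios of order statistics.

## 3. Limit profiles

Suppose that
$$\liminf_{x\to\infty}\bar F(cx)/\bar F(x)>0\quad\text{for some }c>1. \tag{4}$$
This holds if, for some $j$, the law of $R_j/R_0$ given $R_0>x$ has a limit that charges $(1,\infty]$. Indeed, stationarity gives $\bar F(cx)\ge P(R_0>x,\ R_j/R_0>c)$, and the portmanteau theorem applies.

Under (4), for each $y>0$ the ratio $\bar F(xy)/\bar F(x)$ stays away from $0$ and $\infty$ as $x\to\infty$. By Helly's theorem, every sequence tending to infinity has a subsequence $x_n$ along which
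$$\bar F(x_ny)/\bar F(x_n)\to g(y)\qquad\text{for all }y>0.$$
We call $g$ a *profile*. It is positive, finite and nonincreasing, and $g(1)=1$.

Let $m$ be the measure on $(0,\infty]$ with $m((y,\infty])=g(y+)$. It may have an atom at infinity. For $0<\theta\le1$ put $\psi_\theta(r)=\min\{1,(r-1)^+/\theta\}$ and
$$G_\theta(y)=\int\psi_\theta(r/y)\,m(dr)=\frac1\theta\int_1^{1+\theta}g(yu)\,du.$$
Each $G_\theta$ is positive, continuous and nonincreasing, and $G_\theta(y)\to g(y+)$ as $\theta\downarrow0$.

**Profile test.** *If $y^\alpha G_\theta(y)$ is constant in $y$ for every profile and every $\theta$, then $\bar F\in RV_{-\alpha}$.*

Indeed, $g(y+)$ is then a multiple of $y^{-\alpha}$. Monotonicity and $g(1)=1$ give $g(y)=y^{-\alpha}$, so all subsequential limits agree.

**Lemma 6.** *Let $Z$ be a random element of a Polish space $\mathsf E$, defined on $\{R_0>0\}$, with $\mathcal L(Z\mid R_0>x)\Rightarrow\nu$. Along a sequence defining a profile,*
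$$\frac{E[\Psi(R_0/x_n,Z);\,R_0>0]}{\bar F(x_n)}\to\int\Psi\,d(m\otimes\nu)$$
*for every bounded continuous $\Psi$ on $(0,\infty]\times\mathsf E$ that vanishes on some $(0,\varepsilon]\times\mathsf E$. For lower semicontinuous $\Psi\ge0$, the lower limit of the left side is at least the right side.*

*Proof.* Fix a continuity point $\varepsilon$ of $g$. On $[\varepsilon,\infty]\times\mathsf E$ consider
$$\mu_n=P\big((R_0/x_n,Z)\in\cdot\,,\ R_0>\varepsilon x_n\big)/\bar F(x_n).$$
These measures have bounded mass. They are tight, because the first factor is compact and the second marginals converge. For $y\ge\varepsilon$ and bounded continuous $f$,
$$\mu_n(1_{(y,\infty]}\otimes f)=\frac{\bar F(x_ny)}{\bar F(x_n)}\,E[f(Z)\mid R_0>x_ny]\to g(y)\,\nu(f).$$
This identifies every weak limit as $m|_{[\varepsilon,\infty]}\otimes\nu$ and proves the first claim. The second follows from the portmanteau theorem on letting $\varepsilon\downarrow0$. ∎

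## 4. Two-sided limits

### Proof of Theorem 1

Condition (4) holds. Fix a profile and a value of $\theta$, and write $G=G_\theta$ and $\psi=\psi_\theta$. For $t\in D$, $y>0$ and continuous $\varphi$ with compact support in $(0,\infty)$, stationarity gives
$$
E\Big[\psi\Big(\frac{R_t}{x_ny}\Big)\varphi\Big(\frac{R_t}{R_0}\Big)\Big]
=E\Big[\psi\Big(\frac{R_0}{x_ny}\Big)\varphi\Big(\frac{R_0}{R_{-t}}\Big)\Big].
$$
Each integrand is read as zero unless both norms in it are positive. Apply Lemma 6 on the left with $Z=R_t/R_0$ and $\Psi(r,z)=\psi(rz/y)\varphi(z)$. Apply it on the right with $Z=R_{-t}/R_0$ and $\Psi(r,z)=\psi(r/y)\varphi(1/z)$. This yields
$$E[\varphi(A_t)\,G(y/A_t)]=G(y)\,E\varphi(1/A_{-t}). \tag{5}$$

Thus, for every $y$, the continuous function $z\mapsto G(y/z)/G(y)$ is a density of $\mathcal L(1/A_{-t})$ with respect to $\mathcal L(A_t)$ on $(0,\infty)$. Two continuous densities agree on the support of the reference measure. That support is therefore contained in
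$$\Gamma=\{z>0:\ G(y/z)/G(y)\text{ does not depend on }y\}.$$

The set $\Gamma$ is a closed subgroup of $(0,\infty)$, so $\Gamma\supset\Lambda\ne\{1\}$. On $\Gamma$, the map $z\mapsto G(1/z)/G(1)$ is a positive continuous homomorphism. Since $\Gamma$ is either cyclic or all of $(0,\infty)$, there is a real $\alpha$ with
$$G(y/z)=z^\alpha G(y),\qquad y>0,\ z\in\Gamma. \tag{6}$$
Monotonicity of $G$ gives $\alpha\ge0$.

The density in (5) is therefore $z^\alpha$, and integrating it over $(1,\infty)$ gives (2). The left side of (2) is strictly increasing in $\alpha$ where it is finite. This proves (a), and shows that $\alpha$ depends neither on the profile nor on $\theta$.

If $\Lambda=(0,\infty)$, then (6) and the profile test give (b).

If $\Lambda=\lambda^{\mathbb Z}$, then (6) shows that $y^\alpha g(y+)$ is invariant under $y\mapsto\lambda y$. Put $V(x)=\int_1^\lambda\bar F(xu)u^{\alpha-1}du$. By (4), $V\asymp\bar F$. By dominated convergence,
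$$\frac{V(x_ny)}{\bar F(x_n)}\to y^{-\alpha}\int_y^{\lambda y}u^\alpha g(u)\,\frac{du}u .$$
The last integral does not depend on $y$, so $V\in RV_{-\alpha}$.

Finally, if $\bar F(cx)/\bar F(x)$ converges, then $g(cy)/g(y)$ is constant in $y$, so $c\in\Gamma$. When $\log c/\log\lambda$ is irrational, this forces $\Gamma=(0,\infty)$, and the profile test applies again. ∎

### Proof of Theorem 2

Assume (U) and (N). Theorem 1 with $D=\mathbb Z$ applies to any series with angular limit $\Theta$ and gives $\bar F\in RV_{-\alpha}$. By (U), zero does not solve (2), so $\alpha>0$. Theorem BS then gives joint regular variation.

Next let $\Theta$ be a spectral process of index $\alpha>0$ satisfying (N). Some $\|\Theta_t\|$ lies outside $\{0,1\}$ with positive probability. By (1), $P(\|\Theta_j\|>1)>0$ for $j=t$ or $j=-t$, and
$$P(0<\|\Theta_{-j}\|<1)=E[\|\Theta_j\|^\alpha;\ \|\Theta_j\|>1]>P(\|\Theta_j\|>1).$$
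So (U) holds.

A rigid angular limit is a spectral process. It therefore remains to show that a spectral process violating (N) is not rigid.

Let $X$ be jointly regularly varying with index $\alpha$, with all $\|\Theta_t\|$ in $\lambda^{\mathbb Z}\cup\{0\}$. Choose $0<\varepsilon<(\log\lambda)/(2\pi)$ and put
$$\kappa(r)=\exp\{\varepsilon\sin(2\pi\log r/\log\lambda)\},\qquad \tilde X_t=\kappa(R_t)X_t,$$
with $\tilde X_t=0$ if $X_t=0$. The map $r\mapsto r\kappa(r)$ is an increasing homeomorphism of $(0,\infty)$. Hence $X$ and $\tilde X$ have the same family of conditioning events. Moreover,
$$\Big\|\frac{\tilde X_t}{\|\tilde X_0\|}-\frac{X_t}{R_0}\Big\|\le\omega(R_t/R_0),\qquad \omega(z)=z\sup_{r>0}\Big|\frac{\kappa(zr)}{\kappa(r)}-1\Big|,\quad\omega(0)=0.$$
The function $\omega$ is continuous and vanishes on $\lambda^{\mathbb Z}\cup\{0\}$. So $\tilde X$ also has angular limit $\Theta$.

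Let $\tilde F(x)=P(\|\tilde X_0\|>x)$ and $c=\lambda^{1/4}$. Since $\tilde F(r\kappa(r))=\bar F(r)$,
$$\frac{\tilde F(\lambda^{n+1})}{\tilde F(\lambda^n)}\to\lambda^{-\alpha},\qquad 
\frac{\tilde F(ce^\varepsilon\lambda^n)}{\tilde F(\lambda^n)}\to c^{-\alpha}\ne(ce^\varepsilon)^{-\alpha}.$$
Thus $\tilde F$ is not regularly varying. ∎

## 5. Forward limits

With only forward information, identity (5) is replaced by an inequality.

**Lemma 7.** *Suppose $X$ has forward limit $Q$ and satisfies* (4). *For every profile, every $G=G_\theta$, every $y>0$ and every Borel $f\ge0$,*
$$\int_{\tau<\infty}G(y/a(w))\,f(\sigma w)\,Q(dw)\le G(y)\int f\,dQ. \tag{7}$$

*Proof.* It suffices to treat bounded continuous $f\ge0$. On $\{R_t>0\}$ write $X^{(t)}=(X_{t+i}/R_t)_{i\ge0}$. For $\varepsilon>0$, the events
$$\{R_{-t}>\varepsilon R_0,\ R_{-i}<\varepsilon R_0\text{ for }0<i<t\},\qquad t\ge1,$$
are disjoint. Restrict to them and shift the $t$-th by $t$. With $\psi=\psi_\theta$, this gives
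$$E\Big[\psi\Big(\frac{R_0}{x_ny}\Big)f(X^{(0)});\,R_0>0\Big]\ge\sum_{t=1}^NE\big[\Psi_t(R_0/x_n,X^{(0)});\,R_0>0\big],$$
where
$$\Psi_t(r,w)=\psi(r\|w_t\|/y)\,f\big((w_{t+i}/\|w_t\|)_{i\ge0}\big)\,1_{O_t}(w),$$
$$O_t=\{0<\|w_t\|<1/\varepsilon,\ \|w_i\|<\varepsilon\|w_t\|\text{ for }0<i<t\}.$$

The set $O_t$ is open, so $\Psi_t$ is lower semicontinuous. Also $O_t\supset\{\tau=t,\ a<1/\varepsilon\}$. Lemma 6 therefore gives (7) with the left integral restricted to $\{\tau\le N,\ a<1/\varepsilon\}$. Let $N\to\infty$ and $\varepsilon\downarrow0$. ∎

The next lemma builds a stationary series from any approximately excessive function.

**Lemma 8.** *Let $\alpha$ be admissible. Let $H:\mathbb R\to[1,2]$ be Borel, and suppose*
$$\Delta(s):=\int\big(K_wH(s)-H(s)\big)^+Q(dw)\to0\qquad\text{as }s\to\infty.$$
*Then there is a stationary $\beta$-mixing series with forward limit $Q$ such that, for some $c>0$,*
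$$\bar F(e^y)=c\int_y^\infty e^{-\alpha s}H(s)\,ds,\qquad y\ge0. \tag{8}$$

*Proof.* We construct a Markov chain whose state is the current log-norm $s$ and a planned future $w$. It follows the plan except for restarts, which are chosen by a Metropolis-type rule.

*Step 1: the chain.* On $\mathcal Z=(0,\infty)\times W$ let
$$\eta(ds,dw)=e^{-\alpha s}H(s)\,ds\,Q(dw).$$
On $\mathcal Z_0=\{(s,w)\in\mathcal Z:\tau(w)\le s,\ s+\log a(w)>0\}$ define
$$T(s,w)=(s+\log a(w),\sigma w).$$
Let $\rho$ be the image of $\eta|_{\mathcal Z_0}$ under $T$. A translation in $s$ and (3) give
$$\rho(ds,dw)\le e^{-\alpha s}K_wH(s)\,ds\,Q(dw).$$
Put
$$\pi(s,w)=\frac{(1-e^{-s})H(s)}{\max\{H(s),K_wH(s)\}}.$$
Then $\pi\rho\le(1-e^{-s})\eta$. Also $(1-\pi)K_wH\le(K_wH-H)^++2e^{-s}$, so the assumption on $\Delta$ gives
$$\int_{s>y}(1-\pi)\,d\rho=o(e^{-\alpha y}). \tag{9}$$

Let $q=\pi\circ T$ on $\mathcal Z_0$ and $q=0$ elsewhere. The image of $q\eta$ under $T$ is $\pi\rho$. The measure $\zeta=\eta-\pi\rho$ satisfies $\zeta\ge e^{-s}\eta$ and has total mass $\int(1-q)\,d\eta$.

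From a state $z$, the chain moves to $Tz$ with probability $q(z)$. Otherwise it *restarts* from $\zeta/\zeta(\mathcal Z)$. One step sends $\eta$ to $\pi\rho+\zeta=\eta$, so $\eta$ is a finite invariant measure.

*Step 2: the series.* Let $\ell(s,w)=\tau(w)$ on $\mathcal Z_0$ and $\ell=1$ elsewhere. Each visit to $(s,w)$ emits the word $(e^sw_0,0,\dots,0)$ of length $\ell(s,w)$.

Formally, use the extended chain on pairs $(z,i)$ with $0\le i<\ell(z)$. It increases $i$ by one when possible. Otherwise it makes one transition in $z$ and resets $i$ to $0$. The product of $\eta$ and counting measure is invariant, and it is finite because $\ell\le\max(1,s)$. Let $X$ be the output of the stationary extended chain. Then (8) holds.

Given $R_0>e^y$, with $y\ge0$, a word starts at time $0$ from a state $z_0=(s_0,w)$ with law $\eta(\cdot\mid s>y)$. In particular, $w$ has law $Q$. Until the first restart, $X_t/R_0=w_t$.

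*Step 3: the forward limit.* Call a restart *premature* if it occurs from a state with $\tau<\infty$. Put
$$I(y)=\int_{s>y,\ \tau<\infty}(1-q)\,d\eta.$$
Let $y>L>0$. A state with $s>y$, $\tau\le y$ and $\log a\ge-L$ lies in $\mathcal Z_0$, and its image has first coordinate above $y-L$. Hence
$$e^{\alpha y}I(y)\le\frac2\alpha\Big[Q(y<\tau<\infty)+Q(\tau<\infty,\ \log a<-L)\Big]+e^{\alpha y}\int_{s>y-L}(1-\pi)\,d\rho.$$
Let $y\to\infty$, use (9), and then let $L\to\infty$. This gives $I(y)=o(e^{-\alpha y})$.

Fix $n$. Let $B_L$ be the set of $w$ for which one of the first $n+1$ nonzero entries has norm below $e^{-L}$. Then $Q(B_L)\to0$ as $L\to\infty$. If $w\notin B_L$, each of $z_0,\dots,z_n$ that is reached without a restart has first coordinate above $y-L$.

By invariance of $\eta$, the conditional probability that the first restart is premature and occurs from one of $z_0,\dots,z_n$ is at most
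$$Q(B_L)+(n+1)\,I(y-L)/\eta(s>y).$$
Since $L$ is arbitrary, this probability tends to zero as $y\to\infty$.

Outside that event there are two cases. If no restart occurs from $z_0,\dots,z_n$, then $X_t/R_0=w_t$ for $0\le t\le n$. Otherwise the first restart occurs at the last nonzero entry of $w$. After that time $w$ is zero, and $X$ is the output of a fresh chain whose law does not depend on $y$. The first $n$ values of that output, divided by $R_0>e^y$, tend to zero in probability.

Thus $\max_{0\le t\le n}\|X_t/R_0-w_t\|\to0$ in conditional probability, and the forward limit is $Q$.

*Step 4: mixing.* Since $1-q>0$ everywhere, Poincaré recurrence gives $\sum_n(1-q(z_n))=\infty$ almost surely in the stationary chain. By the conditional Borel–Cantelli lemma, restarts occur infinitely often. The extended chain is therefore regenerative. Its mean cycle length is finite because restarts have positive stationary rate.

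The measure $\zeta$ charges $\{s<1\}$, where $\ell=1$ and $q=0$. So cycles of length one have positive probability. By the renewal theorem, the extended chain converges in total variation from almost every starting point. Hence it, and therefore $X$, is $\beta$-mixing. ∎

### Proof of Theorem 3

**(a)** If $X$ is jointly regularly varying with index $\alpha$, each $G_\theta$ is a multiple of $y^{-\alpha}$. Then (7) says that $\alpha$ is admissible. Conversely, apply Lemma 8 with $H\equiv1$, followed by Theorem BS.

**(b)** Suppose $a\le1$ almost surely on $\{\tau<\infty\}$. Then almost every $K_w$ is carried by $[0,\infty)$, so every bounded, continuous, nonincreasing $h\ge0$ is excessive. This contradicts the Liouville property. Hence $Q(\|w_j\|>1)>0$ for some $j$, and every series with forward limit $Q$ satisfies (4).

Fix a profile of such a series and put $h(s)=e^{\alpha s}G_\theta(e^s)$. By (3) and (7),
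$$\int f(w)\,K_wh(s)\,Q(dw)\le h(s)\int f\,dQ\qquad\text{for all Borel }f\ge0.$$
Thus, for almost every $w$, $K_wh(s)\le h(s)$ at all rational $s$. Fatou's lemma extends this to all $s$. So $h$ is excessive, and hence constant. The profile test gives $\bar F\in RV_{-\alpha}$, and Theorem BS applies.

**(c)** Let $h$ be excessive and nonconstant, with $0\le h\le1$. Put $s_n=10^n$ and
$$\chi_n(s)=(1-|s-s_n|/n)^+,\qquad H(s)=1+\sum_{n\ge1}\chi_n(s)\,h(s-s_n).$$
The supports of the $\chi_n$ are disjoint, so $1\le H\le2$.

Given $s$, let $n=n(s)$ index a nearest point $s_n$. If $|v|\le n$, then $\chi_i(s+v)=0$ for all $i\ne n$. Consequently, for all $v$,
$$H(s+v)\le1+\chi_n(s)\,h(s+v-s_n)+\min(1,|v|/n).$$
Integrate against $K_w$ and use $K_w1\le1$ and $K_wh\le h$. This gives
$$\Delta(s)\le\iint\min\big(1,|v|/n(s)\big)\,K_w(dv)\,Q(dw)\to0.$$

Lemma 8 now provides a $\beta$-mixing series with forward limit $Q$ and $\bar F(x)\asymp x^{-\alpha}$. By (8) and dominated convergence,
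$$e^{\alpha(s_n+u)}\bar F(e^{s_n+u})\to J(u):=c\int_0^\infty e^{-\alpha v}\big(1+h(u+v)\big)\,dv.$$
Since $J'=\alpha J-c(1+h)$ and $h$ is nonconstant, $J$ is nonconstant. So $x^\alpha\bar F(x)$ is not slowly varying. The only possible index is $-\alpha$, so $\bar F$ is not regularly varying. ∎

## 6. Proof of Theorem 4

By Theorem 3, we must decide when $K$ is Liouville.

**Lemma 9.** *A nonconstant periodic excessive function exists if and only if* (P) *holds.*

*Proof.* Under (P), the function $\max(C,1)+\cos(us)$ is excessive.

Conversely, let $h$ be periodic and excessive. Let $\bar h$ be its mean, and let $\hat h(u)\ne0$ be a Fourier coefficient with $u\ne0$. The periodic function $h-K_wh$ is nonnegative and has mean $k(w)\bar h$. Its Fourier coefficients are bounded by its mean, so
$$|\hat h(u)|\,\Big|1-\int e^{iuv}K_w(dv)\Big|\le k(w)\,\bar h.$$
This is (P). ∎

We also use two classical facts about a random walk on $\mathbb R$ with step $V$.

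- **Chung–Fuchs [5].** If $EV=0$, the walk almost surely visits infinitely often every neighbourhood of every point of the closed group generated by the support of $V$.
- **Lorden [14].** If $0<EV<\infty$, the expected overshoot over any nonnegative level is at most $E[(V^+)^2]/EV$.

### Part (a)

Let $h$ be bounded and excessive. By (D), we can choose probability kernels $K^+,K^-\ne\delta_0$ from the family, with means $b_+\ge0\ge b_-$, such that $K^\pm h\le h$ and $\int e^{\alpha v}K^\pm(dv)<\infty$.

We claim that there is a probability measure $\mu\ne\delta_0$ with mean zero and $\mu h\le h$. If one of the two means is zero, take that kernel. If $b_+>0>b_->-\infty$, take a convex combination.

Suppose $b_+>0$ and $b_-=-\infty$. Starting at $0$, take $K^-$-steps until the position is below $-L$. Then take $K^+$-steps until it is above $-L$. Both stages end almost surely. By Lorden's bound, the final position $Y$ is integrable, with $EY<0$ when $L$ is large. Optional stopping gives $Eh(s+Y)\le h(s)$ for all $s$. A convex combination of $\mathcal L(Y)$ and $K^+$ proves the claim.

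Let $U_n$ be the random walk with step law $\mu$. The bounded supermartingale $h(s+U_n)$ converges almost surely. By recurrence and continuity, $h(s+p)=h(s)$ for every $p\in\operatorname{supp}\mu$. Thus $h$ is periodic.

If $h$ were nonconstant, Lemma 9 would give (P). Then $K_w$ would be carried by $(2\pi/|u|)\mathbb Z$ for almost every $w\in W_1$, contrary to (D). ∎

### Part (b)

Assume (D) fails, and discard kernels that occur with probability zero. It suffices to find a bounded, continuous, nonconstant $\varphi\ge0$ with $K_w\varphi\le\varphi$ for $w\in W_1$. Indeed, $C+\varphi$ is then excessive for large $C$. The kernel $\delta_0$ imposes no constraint, and each of the finitely many kernels with $k>0$ satisfies $(1-k)(C+\sup\varphi)\le C$.

If the kernels from $W_1$ are all carried by $p\mathbb Z$, take $\varphi(s)=1+\cos(2\pi s/p)$. Otherwise their means are all positive or all negative. By reflection, assume that these kernels $K^1,\dots,K^n$ have positive means, possibly infinite.

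Let $I_i$ be the infimum of a $K^i$-walk started at $0$. It is finite almost surely. Take the $I_i$ independent, let $\xi$ be an independent standard normal variable, and put
$$\varphi(s)=P(s+\xi+I_1+\dots+I_n<0).$$
This function is continuous and nonconstant. If $V\sim K^i$ is independent of these variables, then $I_i$ has the law of $\min(0,V+I_i)$, which is at most $V+I_i$. Therefore $K^i\varphi\le\varphi$. Together with (a), this proves (b). ∎

### Part (c)

By (3), an index $\alpha-\gamma>0$ is admissible if and only if
$$\int e^{\gamma v}K_w(dv)\le1\quad\text{for almost every }w, \tag{10}$$
that is, if and only if $e^{\gamma s}$ is excessive. Together with Lemma 9, this proves that both conditions in (c) are necessary.

For sufficiency, suppose $\alpha$ is the only admissible index and $h$ is bounded, excessive and nonconstant. After convolution with a narrow smooth probability density, we may assume that $h$ is smooth. We show that $h$ is periodic, so that (P) holds by Lemma 9.

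The kernels are carried by a fixed interval $[-L,L]$. For a finite positive measure $M$ on that interval and smooth $f$, define
$$\mathcal N_Mf(s)=\int\!\!\int_0^1(1-z)f(s+zv)\,dz\,M(dv),\qquad \mathcal A_Mf=(\mathcal N_Mf)''.$$
By Taylor's formula,
$$\mathcal A_Mf(s)=\int\frac{f(s+v)-f(s)-vf'(s)}{v^2}\,M(dv),$$
with the integrand extended continuously to $v=0$.

Let $\mathcal C$ be the set of triples $(k,b,M)$ with $k\ge0$ and $b\in\mathbb R$ such that
$$-kh+bh'+\mathcal A_Mh\le0\quad\text{everywhere}.$$
This is a convex cone. It is closed when measures carry the weak topology. It contains $(k(w),b(w),v^2K_w(dv))$ for almost every $w$.

For $0<|\gamma|<\alpha$, inequality (10) fails on a set of positive measure. Choose $w$ in that set whose triple lies in $\mathcal C$. The triple is nonzero, so we can rescale it to satisfy $k+|b|+M([-L,L])=1$. Expanding $e^{\gamma v}$ shows that the rescaled triple satisfies
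$$0\le k<\gamma b+\gamma^2e^{\alpha L}.$$
The normalised triples form a compact set. Let $\gamma\to0$ from each side along subsequences. We obtain normalised triples $(0,b_+,M_+)$ and $(0,b_-,M_-)$ in $\mathcal C$, with $b_+\ge0\ge b_-$.

If $M_+=M_-=0$, then $b_\pm=\pm1$ and $h'=0$, which is excluded. Hence a nonnegative combination of the two triples equals $(0,0,M)$ with $M\ne0$. Thus $\mathcal A_Mh\le0$.

The function $\mathcal N_Mh$ is now bounded and concave, so it is constant and $\mathcal A_Mh=0$. It follows that
$$\mathcal A_M(h^2)(s)=\int\Big(\frac{h(s+v)-h(s)}v\Big)^2M(dv)\ge0.$$
So $\mathcal N_M(h^2)$ is bounded and convex, hence constant, and the last integral vanishes for every $s$.

Take $v\in\operatorname{supp}M$. If $v=0$, then $h'\equiv0$, which is excluded. So $v\ne0$, and $v$ is a period of $h$. ∎

## 7. Proof of Theorem 5

**(ii) implies (i).** By time reversal, assume $S\supset\mathbb N\cup\{-t\}$ for some $t\ge1$. By (1) and the non-lattice assumption, Theorem 1(b) with $D=\{t,-t\}$ applies to every series with the given angular limit on $S$. Also by (1), the solution of (2) is the positive index of $\Theta$. Theorem BS on $\mathbb N$ gives joint regular variation.

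**(i) implies (ii).** It suffices to give scalar counterexamples. Take Example A with lognormal $B_1$, $EB_1=1$ and $\alpha=1$. Lemma 8 with $H\equiv1$ gives a jointly regularly varying series $X^\circ$ with this forward law and tail $c/x$ for $x\ge1$. Its spectral process is non-lattice at all positive lags, and by (1) also at all negative lags. By Example A, (i) fails for $S=\mathbb N$. By time reversal, it fails for $S=-\mathbb N$.

It remains to treat sets $S$ that contain neither half-line. Choose $p,p'\ge1$ with $p\notin S$ and $-p'\notin S$. Put $n=p+p'$ and $F=\{0,\dots,n-1\}$. For every $i\in F$, either $i+p$ or $i-p'$ lies in $F$. Hence $F-i\not\subset S$.

Let $P(\xi>x)=1/x$ for $x\ge1$. Consider blocks $\xi\cdot(\epsilon_0,\dots,\epsilon_{n-1})$ with $\epsilon\in\{0,1\}^n$, in two versions.

1. The vector $\epsilon$ is uniform and independent of $\xi$.
2. Given $\xi$, the vector $\epsilon$ is uniform among those whose sum has the parity of $\lfloor\log\xi\rfloor$.

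In each version, concatenate i.i.d. blocks and shift by an independent uniform element of $F$. This gives stationary series $X'$ and $X''$.

In both versions, any $n-1$ coordinates of $\epsilon$ are independent fair bits, independent of $\xi$. So both series have tail $1/(2x)$ for $x\ge1$. Given an exceedance at time $0$, the window $S$ misses at least one site of the block containing $0$, and all other blocks contribute zeros to the angular limit. Thus $X'$ and $X''$ have the same angular limit on $S$.

The series $X'$ has an angular limit on $\mathbb Z$, so it is jointly regularly varying. In contrast,
$$x\,P\Big(\min_{i\in F}X''_i>x\Big)=\frac{2^{1-n}}n\,x\,P\big(\xi>x,\ \lfloor\log\xi\rfloor\equiv n \ (\mathrm{mod}\ 2)\big)+O(1/x).$$
The main term is a nonconstant periodic function of $\log x$.

Finally, mix the law of each of $X'$ and $X''$ with that of $X^\circ$, with equal weights. The two mixtures have the same angular limit on $S$. The first is jointly regularly varying, and its spectral process is non-lattice at every nonzero lag. The second is not jointly regularly varying, because $P(\min_{i\in F}R_i>x)/\bar F(x)$ has no limit. So (i) fails. ∎
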